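# A short proof of the limit theory for model-assisted estimators of a mean curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardot, Goga and Lardin established uniform consistency, covariance estimation, a functional central limit theorem and confidence bands for the regression estimator of the mean of a finite population of curves. We give a short proof of these results from one elementary variance bound. The key step writes the fluctuation of the Horvitz–Thompson variance estimator in terms of ordinary Horvitz–Thompson errors. This removes all calculations with third- and fourth-order inclusion probabilities. It also removes the hypothesis on those probabilities and gives a uniform root-$n$ rate. Their normality assumption must be applied to linear combinations over time, as it is in their proof. We show that this reading is necessary and sufficient, and that normality at each single time is not enough.

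## 1. Previous results and what is new

The main results of Cardot, Goga and Lardin [CGL] are their Propositions 3.1–3.5. They extend the Horvitz–Thompson theory of Cardot and Josserand [CJ] and Cardot, Degras and Josserand [CDJ] to regression estimators.

The proof in [CGL] is the simplest I know of for these results. It uses nine lemmas, five of them stated without proof. It treats values, increments and interpolation errors separately. It also invokes an entropy maximal inequality and a theorem on the density of a Gaussian supremum.

Its longest part concerns the covariance estimator, where a sum over quadruples of units is expanded twice. That sum is controlled by the fourth-order design condition (A6) of Breidt and Opsomer [BO], whose calculation is still in use [DH, Lemma E.4].

Three related results are known.

- [CDJ] prove covariance consistency uniformly in both time variables for the Horvitz–Thompson estimator, under (A6) and without a rate.
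- [CGL2] obtain a pointwise root-$n$ rate for a Hájek-type variance estimator under rejective sampling.
- Dey and Chaudhuri [DC] treat regression estimators in Hilbert space for particular designs. This does not give convergence in the supremum norm.

The present proof makes two simplifications.

1. **No quadruple sums.** Lemma 1 deduces the error bound for the variance estimator from the error bound for the mean estimator. This is the main new step.
2. **No separate increment calculations.** For a fixed sample, every estimator is linear or bilinear in the study variable. An increment of the curves is just another study variable, and so is an interpolation error. Each estimate is therefore proved once, for vectors in $\mathbb R^N$.

The resulting theorem is also stronger. Condition (A6) is dropped, the error bounds hold in mean square, and the covariance estimator converges uniformly in both variables with a rate. After their Proposition 3.3, [CGL] expected that a rate would require further design assumptions.

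We use only textbook facts about weak convergence [B] and Kolmogorov's continuity theorem. The latter gives a continuous version of any process with $E|X(t)-X(r)|^2\le C|t-r|^{2\beta}$ and $\beta>1/2$.

## 2. Setting and theorem

Rescale time to $[0,1]$. Each unit $k\in\{1,\dots,N\}$ carries a deterministic curve $Y_k$ and a vector $x_k\in\mathbb R^p$, with $p$ fixed. Write $Y(t)=(Y_k(t))_k\in\mathbb R^N$. A random sample of size $n$ has membership indicators $I_k$. Put $\pi_k=EI_k$ and $\pi_{kl}=EI_kI_l$, so that $\pi_{kk}=\pi_k$.

The curves are observed on a grid of mesh $h=h_N$ containing $0$ and $1$. Let $Y_d$ be the piecewise linear interpolant of $Y$ on this grid.

For $y\in\mathbb R^N$, let
$$\bar y=\frac1N\sum_k y_k,\qquad |y|_q=\Big(\frac1N\sum_k|y_k|^q\Big)^{1/q}.$$
Then $|y|_1\le|y|_2\le|y|_4$. Products such as $yz$, $xy$ and $xx'$ are taken unit by unit. The symbol $|\cdot|$ denotes the Euclidean or spectral norm, and
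$$\|X\|=(E|X|^2)^{1/2}.$$
We write $\lesssim$ for inequality up to a constant independent of $N$, the sample, the grid, and the vectors and times involved.

### The estimators

Put $\alpha_k=I_k/\pi_k-1$. The error of the Horvitz–Thompson estimator of $\bar y$ is
$$L(y)=\frac1N\sum_k\alpha_ky_k.$$
We apply $L$ entrywise to vector- and matrix-valued variables. With $c_{kl}=E\alpha_k\alpha_l=(\pi_{kl}-\pi_k\pi_l)/(\pi_k\pi_l)$, define
$$Q(y,z)=\frac n{N^2}\sum_{k,l}c_{kl}\,y_kz_l,\qquad 
\hat Q(y,z)=\frac n{N^2}\sum_{k,l}c_{kl}\frac{I_kI_l}{\pi_{kl}}\,y_kz_l.$$
Thus $Q(y,z)=nE[L(y)L(z)]=E\hat Q(y,z)$.

Let $G=\overline{xx'}$ and $\hat G=G+L(xx')$. Fix $a>0$, and obtain $\hat G_a$ from $\hat G$ by raising every eigenvalue below $a$ to $a$. The regression coefficients, residuals and residual covariances are
$$\begin{aligned}
b(y)&=G^{-1}\overline{xy}, & \hat b(y)&=\hat G_a^{-1}\big(\overline{xy}+L(xy)\big),\\
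e(y)_k&=y_k-x_k'b(y), & \hat e(y)_k&=y_k-x_k'\hat b(y),\\
V(y,z)&=Q(e(y),e(z)), & \hat V(y,z)&=\hat Q(\hat e(y),\hat e(z)).
\end{aligned}$$
All these maps are linear or bilinear, because $\hat G_a$ does not depend on $y$.

The mean curve, the difference estimator and the model-assisted estimator are
$$\mu=\overline Y,\qquad \tilde\mu=\overline Y+L(e(Y)),\qquad \hat\mu=\overline{Y_d}+L(\hat e(Y_d)).$$
Finally, put
$$Z_N=\sqrt n(\hat\mu-\mu),\qquad \tilde Z_N=\sqrt n(\tilde\mu-\mu),$$
$$\Gamma_N(r,t)=V(Y(r),Y(t)),\qquad \hat\Gamma_N(r,t)=\hat V(Y_d(r),Y_d(t)).$$
In the notation of [CGL], $b(Y)=\tilde{\boldsymbol\beta}$, $\hat b(Y_d)=\hat{\boldsymbol\beta}_{a,d}$, $\hat\mu=\hat\mu_{\mathrm{MA},d}$, $\Gamma_N=n\gamma_{\mathrm{MA}}$ and $\hat\Gamma_N=n\hat\gamma_{\mathrm{MA},d}$.

### The assumptions of [CGL]

- **(A1)** $n/N$ tends to a limit in $(0,1)$.
- **(A2)** The $\pi_k$ and $\pi_{kl}$ are bounded away from $0$, and $|\pi_{kl}-\pi_k\pi_l|\lesssim1/n$ for $k\ne l$.
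- **(A3)** For some $\beta\in(1/2,1]$, $|Y(0)|_2\lesssim1$ and $|Y(t)-Y(r)|_2\lesssim|t-r|^\beta$.
- **(A4)** $\max_k|x_k|\lesssim1$.
- **(A5)** For $N>N_0$, $G$ is invertible and $|G^{-1}|<1/a$.
- **(A6)** $\operatorname{Cov}(I_kI_l,I_{k'}I_{l'})\to0$ uniformly over distinct $k,l,k',l'$. *We never use this.*
- **(A7)** The bounds in (A3) hold with $|\cdot|_4$ in place of $|\cdot|_2$.
- **(A8)** For each $t$, $\tilde Z_N(t)/\Gamma_N(t,t)^{1/2}\Rightarrow\mathcal N(0,1)$.

We take $N>N_0$ throughout. The distributional results of [CGL] are stated in terms of the pointwise limit $\gamma_Z=\lim\Gamma_N$. Their proof of Proposition 3.4 applies the scalar central limit theorem to linear combinations over time. That is, it uses (A8) in the following form.

- **(A8\*)** For any finitely many times $t_j$ and real numbers $u_j$,
$$\sum_ju_j\tilde Z_N(t_j)\Rightarrow\mathcal N\Big(0,\sum_{i,j}u_iu_j\gamma_Z(t_i,t_j)\Big).$$

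**Theorem.** *Assume (A1)–(A5).*

**(i)** *We have*
$$\Big\|\sup_t|\hat b(Y_d(t))-b(Y(t))|\Big\|+\Big\|\sup_t|\hat\mu(t)-\mu(t)|\Big\|\lesssim n^{-1/2}+h^\beta.$$

**(ii)** *Under (A7),*
$$\Big\|\sup_{r,t}|\hat\Gamma_N(r,t)-\Gamma_N(r,t)|\Big\|\lesssim n^{-1/2}+h^\beta.$$

*For the remaining parts, suppose that $h^{2\beta}=o(1/n)$ and that $\Gamma_N\to\gamma_Z$ pointwise.*

**(iii)** *There is a continuous centred Gaussian process $Z$ with covariance $\gamma_Z$. The sequence $Z_N$ is tight in $C[0,1]$, and $Z_N\Rightarrow Z$ if and only if (A8\*) holds.*

**(iv)** *Assume (A7) and $\inf_t\gamma_Z(t,t)>0$. As in [CGL], suppose that, given $\hat\Gamma_N$, the process $\hat Z_N$ is centred Gaussian with covariance $\hat\Gamma_N$, and take its continuous version. Put $\sigma(t)=\gamma_Z(t,t)^{1/2}$, $\hat\sigma(t)=\hat\Gamma_N(t,t)^{1/2}$ and*
$$F(c)=P\big(|Z(t)|\le c\sigma(t)\ \forall t\big),\qquad 
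F_N(c)=P\big(|\hat Z_N(t)|\le c\hat\sigma(t)\ \forall t\ \big|\ \hat\Gamma_N\big).$$
*Then $\sup_c|F_N(c)-F(c)|\to0$ in probability.*

*If (A8\*) also holds, $0<\tau<1$ and $\hat c=\inf\{c:F_N(c)\ge\tau\}$, then*
$$P\big(|\hat\mu(t)-\mu(t)|\le\hat c\,\hat\sigma(t)/\sqrt n\ \ \forall t\big)\to\tau.$$

Part (i) contains Propositions 3.1 and 3.2 of [CGL], part (ii) contains Proposition 3.3, and part (iv) contains Proposition 3.5. Part (iii) is Proposition 3.4 under the normality hypothesis used in its proof, together with the converse. The converse shows that no weaker hypothesis can replace (A8\*). Section 6 shows that Proposition 3.4 is false if (A8) is assumed only at single times.

## 3. Estimates for a fixed study variable

In this section $y,z\in\mathbb R^N$ are deterministic, and $\varepsilon=n^{-1/2}$. By (A1) and (A2), $\alpha_k$ and $1/\pi_{kl}$ are bounded, and $|c_{kl}|\lesssim \mathbf 1_{k=l}+1/N$. Hence, for every sample,
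$$|Q(y,z)|+|\hat Q(y,z)|\lesssim|yz|_1+|y|_1|z|_1\le2|y|_2|z|_2.\tag{1}$$
Since $n\|L(y)\|^2=Q(y,y)$, we obtain the classical bound
$$\|L(y)\|\lesssim\varepsilon|y|_2.\tag{2}$$
This is the only moment calculation on the design that we need.

**Lemma 1.** $\ \|\hat Q(y,z)-Q(y,z)\|\lesssim\varepsilon|y|_4|z|_4$.

*Proof.* Put $g_k=(n/N)c_{kk}$, $m_{kk}=0$, and $m_{kl}=n(\pi_{kl}-\pi_k\pi_l)/\pi_{kl}$ for $k\ne l$. These numbers are uniformly bounded, and
$$\hat Q(y,z)=\frac1N\sum_k(1+\alpha_k)g_ky_kz_k+\frac1{N^2}\sum_{k,l}(1+\alpha_k)(1+\alpha_l)m_{kl}y_kz_l.$$
Substitute $(1+\alpha_k)(1+\alpha_l)=1+\alpha_k+(1+\alpha_k)\alpha_l$. For a nonrandom number $\kappa$, this gives
$$\hat Q(y,z)-\kappa=L(gyz)+\frac1N\sum_lz_l\,L(m_{\cdot l}\,y)+\frac1N\sum_k(1+\alpha_k)y_k\,L(m_{k\cdot}\,z).$$
Every argument of $L$ here is deterministic, and the factor $1+\alpha_k$ is bounded for every sample. The triangle inequality and (2) therefore give
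$$\|\hat Q(y,z)-\kappa\|\lesssim\varepsilon\big(|yz|_2+|z|_1|y|_2+|y|_1|z|_2\big)\le3\varepsilon|y|_4|z|_4.$$
Replacing $\kappa$ by the mean $E\hat Q(y,z)=Q(y,z)$ can only decrease the left side. ∎

A related phenomenon is known in combinatorics: approximate independence of most pairs implies approximate independence of most tuples of a fixed length [BC].

We next include the regression. Both $G^{-1}$ and $\hat G_a^{-1}$ have norm at most $1/a$. So (A4) and (1) give, for every sample,
$$|b(y)|+|\hat b(y)|+|e(y)|_2+|\hat e(y)|_2\lesssim|y|_2,\qquad |e(y)|_4\lesssim|y|_4,\tag{3}$$
$$|V(y,z)|+|\hat V(y,z)|\lesssim|y|_2|z|_2.\tag{4}$$

**Lemma 2.** *We have*
$$\|\hat b(y)-b(y)\|+\|L(\hat e(y))\|\lesssim\varepsilon|y|_2,\tag{5}$$
$$E|L(\hat e(y))-L(e(y))|\lesssim\varepsilon^2|y|_2,\tag{6}$$
$$\|\hat V(y,z)-V(y,z)\|\lesssim\varepsilon|y|_4|z|_4.\tag{7}$$

*Proof.* By (A5), the least eigenvalue $\eta$ of $\hat G$ is at least $a-|\hat G-G|$. Hence $|\hat G_a-\hat G|=(a-\eta)_+\le|\hat G-G|$, and so $|\hat G_a-G|\le2|L(xx')|$. Now (5) follows from (2), (3) and the identities
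$$\hat b(y)-b(y)=\hat G_a^{-1}\big[L(xy)+(G-\hat G_a)b(y)\big],\qquad L(\hat e(y))=L(y)-L(x)'\hat b(y).$$

The difference in (6) equals $-L(x)'(\hat b(y)-b(y))$. Cauchy–Schwarz, (2) and (5) give the bound.

For (7), write
$$(\hat V-V)(y,z)=\hat Q\big((\hat e-e)(y),\hat e(z)\big)+\hat Q\big(e(y),(\hat e-e)(z)\big)+(\hat Q-Q)\big(e(y),e(z)\big).$$
We have $|(\hat e-e)(y)|_2\lesssim|\hat b(y)-b(y)|$. Inequality (1) holds sample by sample, so it applies to random arguments. Together with (3) and (5), it bounds the first two terms. Lemma 1 and (3) bound the third. ∎

## 4. From vectors to curves

The next lemma is Kolmogorov's dyadic argument, included for completeness.

**Lemma 3.** *Let $X$ be a process on $[0,1]$ with continuous paths in a separable normed space, whose norm we denote by $|\cdot|$. Suppose that $\|X(0)\|\le K$ and $\|X(t)-X(r)\|\le K|t-r|^\beta$, where $\beta>1/2$. Then $\|\sup_t|X(t)|\|\lesssim K$. For fixed $K$, the real-valued processes of this kind form a tight family in $C[0,1]$.*

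*Proof.* Let $D_j=\max_{0\le i<2^j}|X((i+1)2^{-j})-X(i2^{-j})|$. Bounding a maximum of squares by their sum gives $\|D_j\|\le K2^{-j(\beta-1/2)}$.

Suppose that $|t-r|\le2^{-J}$. Round $t$ and $r$ down to multiples of $2^{-j}$ for $j=J,J+1,\dots$, and telescope. This gives $|X(t)-X(r)|\le2\sum_{j\ge J}D_j$, so
$$\Big\|\sup_{|t-r|\le2^{-J}}|X(t)-X(r)|\Big\|\lesssim K2^{-J(\beta-1/2)}.$$
The case $J=0$ gives the first claim. Markov's inequality and the Arzelà–Ascoli tightness criterion give the second. ∎

Call a deterministic curve $W:[0,1]\to\mathbb R^N$ *$q$-regular* if $|W(0)|_q\lesssim1$ and $|W(t)-W(r)|_q\lesssim|t-r|^\beta$. Thus (A3) and (A7) say that $Y$ is $2$-regular and $4$-regular, respectively.

**Lemma 4.** *Let $W$ be $q$-regular. Let $A$ be a random linear map from $\mathbb R^N$ to a separable normed space, and let $B$ be a random bilinear form. Suppose that $\|A(y)\|\le K|y|_q$ and $\|B(y,z)\|\le K|y|_q|z|_q$ for all deterministic $y,z$. Then*
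$$\Big\|\sup_t|A(W(t))|\Big\|\lesssim K,\qquad\Big\|\sup_{r,t}|B(W(r),W(t))|\Big\|\lesssim K.$$

*Proof.* Since $A(W(t))-A(W(r))=A(W(t)-W(r))$, Lemma 3 gives the first bound. Applying that bound to $B(y,\cdot)$ gives $\|\sup_t|B(y,W(t))|\|\lesssim K|y|_q$. Now apply it once more, to the $C[0,1]$-valued linear map $y\mapsto B(y,W(\cdot))$. ∎

Interpolation needs only one observation. If $Y$ is $q$-regular, then
$$Y_d\text{ is $q$-regular},\qquad\sup_t|Y_d(t)-Y(t)|_q\lesssim h^\beta.\tag{8}$$
Indeed, for $r,t$ in one grid cell of length $\ell$,
$$|Y_d(t)-Y_d(r)|_q\lesssim(|t-r|/\ell)\,\ell^\beta\le|t-r|^\beta.$$
For general $r<t$, split $[r,t]$ at its first and last grid points, where $Y_d=Y$. The second claim holds because $Y_d(t)$ is a convex combination of values of $Y$ at times within $h$ of $t$.

## 5. Proof of the theorem

**Parts (i) and (ii).** By (3), (4) and (8), uniformly in $r$ and $t$,
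$$\begin{aligned}
\hat b(Y_d(t))-b(Y(t))&=(\hat b-b)(Y_d(t))+O(h^\beta),\\
\hat\mu(t)-\mu(t)&=L(\hat e(Y_d(t)))+O(h^\beta),\\
\hat\Gamma_N(r,t)-\Gamma_N(r,t)&=(\hat V-V)(Y_d(r),Y_d(t))+O(h^\beta),
\end{aligned}\tag{9}$$
with deterministic remainders. Apply Lemma 4 with $W=Y_d$. For the first two lines, use (5) and $q=2$. For the third, use (7) and $q=4$. ∎

**Part (iii).** By (4), $E|\tilde Z_N(t)-\tilde Z_N(r)|^2\lesssim|t-r|^{2\beta}$. The limit $\gamma_Z$ is a covariance function and inherits this increment bound. Hence $Z$ exists and has a continuous version.

The processes $\sqrt n\,L(\hat e(Y_d))$ are tight by (5), (8) and Lemma 3. By (9), $Z_N$ differs from them uniformly by $O(\sqrt n\,h^\beta)=o(1)$, so $Z_N$ is tight too. Moreover,
$$Z_N-\tilde Z_N=\sqrt n\,\Big[L\big((\hat e-e)(Y_d)\big)+L\big(e(Y_d-Y)\big)+\overline{Y_d-Y}\Big].$$
By (6), (2), (3) and (8), for each $t$,
$$E|Z_N(t)-\tilde Z_N(t)|\lesssim n^{-1/2}+\sqrt n\,h^\beta\to0.$$
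Thus $Z_N\Rightarrow Z$ if and only if the finite-dimensional laws of $\tilde Z_N$ converge to those of $Z$. By the Cramér–Wold device, this is (A8\*). ∎

**Part (iv).** The function $F$ is the distribution function of $M=\sup_t|\xi(t)|$, where $\xi=Z/\sigma$.

*Continuity of $F$.* We use a classical conditioning argument; compare [Y]. The covariance $\rho$ of $\xi$ is continuous and equals $1$ on the diagonal. So $[0,1]$ is covered by finitely many closed intervals $H$, each containing a point $u$ with $\rho(\cdot,u)>0$ on $H$.

The process $R=\xi-\rho(\cdot,u)\xi(u)$ is independent of the standard normal variable $\xi(u)$. Given $R$, the maximum $\max_H\xi$ is a strictly increasing function of $\xi(u)$, so it has no atoms. By symmetry, neither has $\max_H(-\xi)$. Since $M$ always equals one of these finitely many variables, $M$ has no atoms.

*Convergence of $F_N$.* By (4) and (A3), the functions $\Gamma_N$ are equicontinuous, so $\Gamma_N\to\gamma_Z$ uniformly. By (ii), there are numbers $\delta_N\to0$ such that the set $\Omega_N$ of samples with $\sup|\hat\Gamma_N-\gamma_Z|\le\delta_N$ has probability tending to $1$.

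For each large $N$, fix a sample in the finite set $\Omega_N$ that maximizes $\sup_c|F_N(c)-F(c)|$. Consider the Gaussian processes $\hat Z_N$ corresponding to these samples. By (4) and (8),
$$\|\hat Z_N(0)\|\lesssim1,\qquad\|\hat Z_N(t)-\hat Z_N(r)\|\lesssim|Y_d(t)-Y_d(r)|_2\lesssim|t-r|^\beta.$$
These bounds hold for every sample, which also justifies the choice of continuous versions.

The $\hat Z_N$ are tight by Lemma 3, and their covariances converge to $\gamma_Z$. Hence $\hat Z_N\Rightarrow Z$. Also $\hat\sigma\to\sigma$ uniformly and $\inf\sigma>0$, so $\sup_t|\hat Z_N(t)|/\hat\sigma(t)\Rightarrow M$. Weak convergence to a continuous distribution function is uniform. By our choice of samples,
$$\max_{\Omega_N}\ \sup_c|F_N(c)-F(c)|\to0,$$
which proves the first claim.

*Coverage.* Since $F$ is continuous, $|F(\hat c)-\tau|\le\sup_c|F_N(c)-F(c)|$, and this tends to $0$ in probability. Let $M_N=\sup_t|Z_N(t)|/\hat\sigma(t)$, which is well defined on $\Omega_N$ for large $N$. Under (A8\*), part (iii) and Slutsky's lemma give $M_N\Rightarrow M$. Hence $F(M_N)$ converges in law to a uniform variable on $[0,1]$.

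The band covers $\mu$ exactly when $M_N\le\hat c$, and
$$\{F(M_N)<F(\hat c)\}\subset\{M_N\le\hat c\}\subset\{F(M_N)\le F(\hat c)\}.$$
The probabilities of both outer events tend to $\tau$. ∎

## 6. Two examples about the hypotheses

The proof of the theorem is complete. These examples explain the two differences from the printed hypotheses of [CGL].

**Normality at single times does not suffice.** We adapt Bernstein's example of three pairwise independent signs.

Let $m\ge3$ be odd, $N=6m$ and $n=3m$. Form three strata of $2m$ units. In each stratum, label $m$ units $+1$ and the others $-1$. Draw independent simple random samples of size $m$ without replacement from the three strata. Let $S_j$ be the sum of the labels drawn from stratum $j$. Each $S_j$ is symmetric and is an odd integer. Our design is this one conditioned on
$$S_1S_2S_3>0.$$
Given the samples from any two strata, this event has probability $1/2$. The conditioning therefore leaves the joint law of any two strata unchanged. In particular, $\pi_k=1/2$, and for $k\ne l$, $\pi_{kl}$ is $1/4$ or $(m-1)/(4m-2)$. So (A1) and (A2) hold.

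Take $x_k=1$ and $a=1/2$. Let $\phi_1,\phi_2,\phi_3$ be the piecewise linear hat functions for the nodes $0,\frac12,1$. For $k$ in stratum $j$, let $Y_k$ be its label times $\phi_j$. Use grids that contain $\frac12$ and have $h\le1/n$. Then (A3)–(A5) and (A7) hold with $\beta=1$. Since $L(x)=0$, $\mu=0$ and $Y_d=Y$,
$$Z_N(t)=\tilde Z_N(t)=n^{-1/2}\sum_{j=1}^3\phi_j(t)S_j.$$

We have $\operatorname{Var}S_j=m^2/(2m-1)$, and the hypergeometric central limit theorem gives $S_j/\sqrt n\Rightarrow\mathcal N(0,1/6)$. Thus $\gamma_Z(r,t)=\frac16\sum_j\phi_j(r)\phi_j(t)$ exists and is positive on the diagonal. At each $t$, at most two of the $\phi_j(t)$ are nonzero, and the corresponding $S_j$ are independent. So (A8) holds at every $t$.

However, $Z_N(0)Z_N(\frac12)Z_N(1)>0$ for every sample. For the Gaussian process $Z$, the three factors are independent, and their product is negative with probability $1/2$. Hence $Z_N\not\Rightarrow Z$.

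Chen [C] shows, by a different construction, that first- and second-order inclusion probabilities do not determine scalar asymptotic normality. In our example scalar normality holds at every time, and only joint normality fails.

**Dropping (A6) admits more designs.** Let $N=2n$ be large. Choose uniformly a subset of $\{1,2,3,4\}$ of even size. Complete it to size $n$ by simple random sampling from the other units. Then $\pi_k=1/2$ and $\pi_{kl}=1/4+O(1/N)$ for $k\ne l$, so (A1) and (A2) hold. But $\operatorname{Cov}(I_1I_2,I_3I_4)=\frac18-\frac1{16}$, so (A6) fails.
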